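# A Short Proof of Bai's Theorem on the Voisin Map of a Cubic Eightfold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai proved that the Voisin map of the variety of planes in a general cubic eightfold multiplies every $0$-cycle of degree zero by $-8$. We deduce this from two self-intersection computations. The first expresses $\Psi(x)+8x$ in terms of the surface of lines contained in the plane $P_x$. The second shows that the rational Chow class of this surface does not depend on $x$.

## 1. Introduction

### 1.1 Voisin's examples and Voisin maps

Let $V$ be a complex vector space of dimension $n+1=\binom{r+3}{2}$, with $r\ge1$, and let $Y=\{f=0\}\subset\mathbb P(V)$ be a general cubic. The variety $X=F_r(Y)$ of $r$-planes in $Y$ is smooth of dimension $N=(r+1)(n-r)-\binom{r+3}{3}$, and its canonical bundle is trivial [14].

Write $P_x$ for the $r$-plane corresponding to $x\in X$. For general $x$, exactly one $(r+1)$-plane is tangent to $Y$ along $P_x$, and it cuts out a cycle $2P_x+P_{x'}$ on $Y$. The *Voisin map* $\Psi:X\dashrightarrow X$ sends $x$ to $x'$ [14]. It acts on cycles and forms through the closure of its graph.

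### 1.2 Main results

The following two theorems are due to Bai ([1, Chapter 4], also [2]), whose lettering we keep.

**Theorem A.** *One has $\Psi^*\omega=(-2)^{r+1}\omega$ for $\omega\in H^0(X,K_X)$, and $\deg\Psi=4^{r+1}$.*

For $r\geq2$, the generalized Bloch conjecture predicts the same multiplier on the group $CH_0(X)_{hom}$ of $0$-cycles of degree zero. Bai's central result confirms this for $r=2$.

**Theorem B.** *Let $Y\subset\mathbb P^9$ be a general cubic and $X=F_2(Y)$. With integral coefficients,*
$$\Psi_*z=-8z\qquad\text{for all } z\in CH_0(X)_{hom}.$$

Our purpose is to give a short proof of Theorem B. It occupies Sections 2 and 3 and uses no result of [1] or [2]. Theorem A is a by-product (Section 4). The thesis [1] has two other, independent, parts. The appendix gives a short proof of the main theorem of the part on Lagrangian families. The part on measures of irrationality is not considered here.

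### 1.3 Earlier work

For an $r$-plane $P\subset Y$, let $P^\vee\subset F_{r-1}(Y)$ be the projective space of hyperplanes of $P$.

Bai's proof [1, §4.3] first uses the universal family of cubics and Theorem A to write $\Psi_*+8$ in terms of an undetermined tautological class. Three further results then show that this term vanishes:

- $CH_1(F_1(Y))_{\mathbb Q}=\mathbb Q$;
- the class $[P^\vee_{\Psi(x)}]-4[P_x^\vee]$ is constant, so that the fixed locus of $\Psi$ is a constant cycle subvariety (this uses Voisin's quadratic relation [15] on nodal cubic fourfolds);
- the class of the fixed locus, found by computer, has a nonzero coefficient in $c_1^3$.

None of these steps is needed below. Proposition 2.1 is an explicit form of Bai's decomposition, proved by a local computation. Proposition 2.2 shows directly that $[P^\vee]$ itself is constant.

Two ideas are borrowed. The comparison of $F_1(Y)$ with pairs of points of $Y$ goes back to Galkin–Shinder [8] and Voisin [16]; see also [11] and [3]. Lemma 3.1 is a case of a theorem of Otwinowska [12], which Bai also uses. We include a proof of it by the method of osculating linear spaces of [6] and [12].

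### 1.4 Notations and standard results

We regard a point of $F_k(Y)$ as a $(k+1)$-dimensional subspace of $V$ on which $f$ vanishes. Apart from the intersection theory of [7], the proof of Theorem B uses two facts.

**Fano schemes** [5, Théorèmes 2.1 and 3.4]. Let $Z\subset\mathbb P^m$ be defined by equations of degrees $d_1,\dots,d_s$, and put
$$\delta=(k+1)(m-k)-\sum_i\binom{d_i+k}{k},\qquad \delta_-=\min\{\delta,\ m-2k-s\}.$$
If $\delta_-\ge0$, then $Z$ contains a $k$-plane. If moreover the equations are general, then $F_k(Z)$ is smooth of dimension $\delta$, and it has the rational cohomology of the Grassmannian in degrees $<\delta_-$. In particular, $X$ and $F_{r-1}(Y)$ are smooth and connected, and $b_1(X)=0$.

**Roitman's theorem** [13]. For a smooth complex projective variety, the Albanese map is injective on the torsion of $CH_0$. Hence $CH_0(X)$ is torsion free.

## 2. Action of the Voisin map on $0$-cycles

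### 2.1 An explicit decomposition

Consider the incidence variety
$$I=\{(\Lambda,E)\in F_{r-1}(Y)\times X:\ \Lambda\subset E\},$$
with projections $p:I\to X$ and $q:I\to F_{r-1}(Y)$. The map $p$ is a $\mathbb P^r$-bundle. We also write $\Lambda$ and $E$ for the tautological bundles, and set
$$\mathcal D=(E/\Lambda)^*\otimes\det\Lambda,\qquad D=c_1(\mathcal D).$$

**Proposition 2.1.** *For general $x\in X$, we have in $CH_0(X)$*
$$\Psi(x)-(-2)^{r+1}x=p_*\big(D^{r+1}\cdot q^*[P_x^\vee]\big).\tag{1}$$

*Proof.* Write $P=P_x=\mathbb P(U)$. Let $\Theta=q^{-1}(P^\vee)$ be the scheme-theoretic preimage. It contains $S=p^{-1}(x)\cong P^\vee$. We will construct a section of $\mathcal D^{\oplus(r+1)}$ on $\Theta$ that vanishes doubly along $S$, simply at one point over $\Psi(x)$, and nowhere else.

The pairs $(f,U)$ with $f|_U=0$ form a homogeneous vector bundle over the Grassmannian. We may therefore fix $U$ and take $f$ general among the cubics vanishing on $U$. Choose a splitting $V=U\oplus W$ and expand
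$$f(u+tw)=t\,Q_w(u)+t^2L_w(u)+t^3f(w).$$
Here $Q_w=\partial_wf|_U\in\mathrm{Sym}^2U^*$ is linear in $w$, and $L_w\in U^*$ is quadratic in $w$.

We have $\dim W=\dim\mathrm{Sym}^2U^*+1$. So, by generality, $Q:W\to\mathrm{Sym}^2U^*$ is surjective with kernel a line $\mathbb Cw_0$, and $L_0:=L_{w_0}\neq0$. After adding a vector of $U$ to $w_0$ and changing $W$ accordingly, we have $f(w_0)=0$. Then
$$f(u+tw_0)=t^2L_0(u),\qquad\text{and so}\qquad\Psi(x)=\ker L_0\oplus\mathbb Cw_0.\tag{2}$$

**Step 1: $\Theta$ is smooth of pure dimension $r+1$, and $N_{S/\Theta}=\mathcal O(-1)$.**

Let $M$ be the variety of all flags $\Lambda\subset E\subset V$ with $\Lambda\in P^\vee$ and $\dim E=r+1$. It is smooth of dimension $n$. The cubic forms on $E$ vanishing on $\Lambda$ form a bundle on $M$ of rank $\binom{r+2}2=n-r-1$, and $\Theta$ is the zero scheme of its section $f|_E$.

Outside $S$ we have $E\cap U=\Lambda$. Thus every cubic on $E$ vanishing on $\Lambda$ extends to a cubic on $V$ vanishing on $U$. By Bertini's theorem, $\Theta\setminus S$ is smooth of pure dimension $r+1$.

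Near $S$, the space $E$ is the graph of a map $U/\Lambda\to W$. This identifies a neighbourhood of $S$ in $M$ with the total space of $\mathcal O(-1)\otimes W$ over $P^\vee$, with $S$ as zero section. Choose locally on $P^\vee$ an equation $\ell\in U^*$ of $\Lambda$, and write $E=\{u+\ell(u)w:u\in U\}$. The equations of $\Theta$ become
$$Q_w+\ell L_w+f(w)\,\ell^2=0\quad\text{in }\mathrm{Sym}^2U^*.\tag{3}$$
Their linear part in $w$ is the surjection $Q$. Hence $\Theta$ is smooth of dimension $r+1$ along $S$, and $N_{S/\Theta}=\mathcal O(-1)\otimes\mathbb Cw_0$. Moreover,
$$w\equiv s\,w_0\pmod{s^2}\tag{4}$$
for a local equation $s$ of $S$ in $\Theta$.

Since $\Theta$ is smooth of the expected dimension, $q^*[P^\vee]=[\Theta]$.

**Step 2: a section and its zeros.**

Let $(\Lambda,E)\in\Theta$, and let $v\in E$ have $W$-component $w$. Since $f|_E=0$, the quadric $\partial_vf|_U=Q_w$ vanishes on $\Lambda$. It is therefore divisible by $\ell$, and $v\mapsto Q_w$ defines a bundle map
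$$\mu:E/\Lambda\longrightarrow(U/\Lambda)^*\otimes U^*\subset\mathrm{Sym}^2U^*.$$
As $(U/\Lambda)^*\cong\det\Lambda$, this is a section of $\mathcal D|_\Theta\otimes U^*$.

Near $S$, equations (3) and (4) give
$$\mu=Q_w/\ell=-L_w-f(w)\ell\equiv-s^2L_0\pmod{s^3}.$$
Dividing by $s^2$, we obtain a section $\mu'$ of $\mathcal D|_\Theta(-2S)\otimes U^*$ with no zero on $S$.

Outside $S$, the equations $\mu=0$ say that the line $E/\Lambda\subset V/\Lambda$ projects into $\mathbb Cw_0\subset W$. That is, $E=\Lambda\oplus\mathbb C(u_1+w_0)$ for a unique $u_1\in U/\Lambda$. By (2), the equations $f|_E=0$ then read
$$L_0|_\Lambda=0,\qquad L_0(u_1)=0.$$
These define a single reduced point, namely $o=(\ker L_0,\Psi(x))$. So $o$ is the zero scheme of $\mu'$, and taking the top Chern class gives
$$(D-2S)^{r+1}=[o]\quad\text{in }CH_0(\Theta).$$

**Step 3: conclusion.**

On $S\cong\mathbb P^r$, both $(E/\Lambda)^*$ and $\det\Lambda$ are $\mathcal O(-1)$. Thus $\mathcal D|_S=\mathcal O(-2)$, and Step 1 gives
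$$(D-2S)\cdot S=0,\qquad S^{r+1}=(-1)^r[o'],$$
where $o'$ is any point of $S$. Consequently
$$D^{r+1}\cdot[\Theta]=(D-2S)^{r+1}+(2S)^{r+1}=[o]-(-2)^{r+1}[o'].$$
Since $p(o)=\Psi(x)$ and $p(o')=x$, applying $p_*$ proves (1). ∎

### 2.2 Proof of Theorem B

The following is proved in Section 3.

**Proposition 2.2.** *Let $Y\subset\mathbb P^9$ be a general cubic. The class $[P^\vee]\in CH_2(F_1(Y))_{\mathbb Q}$ is the same for all planes $P\subset Y$.*

*Proof of Theorem B, assuming Proposition 2.2.* Let $z\in CH_0(X)_{hom}$. By the moving lemma, $z=\sum n_ix_i$ with $\sum n_i=0$ and with all $x_i$ in the dense open set where (1) holds. Then
$$\Psi_*z+8z=p_*\Big(D^3\cdot q^*\sum n_i[P_{x_i}^\vee]\Big).$$
This class is torsion by Proposition 2.2, hence zero by Roitman's theorem. ∎

## 3. Chow classes of planes and of their duals

In this section $Y\subset\mathbb P^9$ is a general cubic, with hyperplane class $h$.

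### 3.1 Triviality of $CH_2(Y)_{\mathbb Q}$

**Lemma 3.1** (Otwinowska). *We have $CH_2(Y)_{\mathbb Q}=\mathbb Qh^6$. In particular, every plane in $Y$ has class $\frac13h^6$.*

*Proof.* Let $\iota:Y\hookrightarrow\mathbb P^9$ be the inclusion. The identity $3h\cdot z=\iota^*\iota_*z$ gives
$$h\cdot CH_3(Y)_{\mathbb Q}\subset\mathbb Qh^6.\tag{5}$$

Call a plane $P\subset Y$ *special* if it lies in some $\Pi\cong\mathbb P^3$ such that either $\Pi\cap Y=3P$ or $\Pi\subset Y$. Special planes form a closed subset $B\subset X$. Their classes lie in $\mathbb Qh^6$: in the first case $3[P]=\iota^*[\Pi]$, and in the second $[P]=h\cdot[\Pi]$.

We claim that special planes cover $Y$. Given $y\in Y$, choose coordinates with $y=(1:0:\dots:0)$, and write
$$f=x_0^2f_1+x_0f_2+f_3,\qquad f_i\in\mathbb C[x_1,\dots,x_9].$$
Let $t$ be the last coordinate on $\ker f_1\oplus\mathbb C$. The locus
$$\{f_2=f_3-t^3=0\}\subset\mathbb P(\ker f_1\oplus\mathbb C)=\mathbb P^8$$
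contains a plane by §1.4, since here $\delta=\delta_-=2$. This plane misses $(0:\dots:0:1)$, so it is the graph of a linear form $t$ on a three-dimensional subspace $A\subset\ker f_1$. On the span of $y$ and $A$ we have $f=t^3$, where $t(y)=0$ and $t$ may be zero. This proves the claim.

The universal plane $\mathcal P\to B$ therefore has a proper surjective map to $Y$, so $CH_2(\mathcal P)_{\mathbb Q}\to CH_2(Y)_{\mathbb Q}$ is onto. By the projective bundle formula [7, Theorem 3.3], $CH_2(\mathcal P)$ is generated by the fibres and by $h\cdot CH_3(\mathcal P)$. The fibres map to special planes, and (5) applies to the other classes. ∎

### 3.2 Proof of Proposition 2.2

Let $\tau:Z\to Y\times Y$ be the blow-up of the diagonal. For a plane $P\subset Y$, let $Z_P\subset Z$ be the strict transform of $P\times P$.

**Step 1: the class $[Z_P]\in CH_4(Z)_{\mathbb Q}$ is independent of $P$.**

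Let $j:\mathbb P(T_Y)\hookrightarrow Z$ be the exceptional divisor, $g:\mathbb P(T_Y)\to Y$ its projection, and $\mathcal Q=g^*T_Y/\mathcal O(-1)$. The variety $P\times P$ meets the diagonal in $\Delta_P$, and the Segre class of $\Delta_P$ in $P\times P$ is
$$c(T_P)^{-1}\cap[P]=(1+h)^{-3}\cap[P].$$
The blow-up formula [7, Theorem 6.7] thus reads
$$[Z_P]=\tau^*\big([P]\times[P]\big)-j_*\Big\{c(\mathcal Q)\cap g^*\big((1+h)^{-3}\cap[P]\big)\Big\}_4,$$
where $\{\ \}_4$ is the part of dimension $4$. The right side depends only on $[P]\in CH_2(Y)_{\mathbb Q}$, which equals $\frac13h^6$ by Lemma 3.1.

**Step 2: the class $[Z_P]$ determines $2[P^\vee]$.**

The blow-up of the diagonal of $\mathbb P^9\times\mathbb P^9$ is the variety of triples $(l,y_1,y_2)$, where $l$ is a line and $y_1,y_2\in l$. Inside it, $Z$ is the closure of the set of triples for which $y_1,y_2$ are distinct points of $Y$.

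The equations $f|_l=0$ define a subscheme $T$ of the variety of triples. It is a $\mathbb P^1\times\mathbb P^1$-bundle $\pi:T\to F_1(Y)$, hence smooth of dimension $14$. It lies in $Z$, and the inclusion $i:T\hookrightarrow Z$ has codimension $2$. By construction $Z_P=\pi^{-1}(P^\vee)$.

Let $\ell_k$ be an equation of the point $y_k$ on the line $l$. The binary cubics on $l$ divisible by $\ell_1\ell_2$ form a subbundle $\mathcal N$, of rank $2$, of the bundle of all cubics on $l$. On $Z$, the section $f|_l$ lies in $\mathcal N$ when $y_1\ne y_2$, and hence everywhere. Its zero scheme is $T$, so $N_{T/Z}=\mathcal N|_T$.

On a fibre $l\times l$ of $\pi$, we have
$$\mathcal N=\ell_1\ell_2\cdot H^0(l,\mathcal O(1))\cong\mathcal O(-1,-1)^{\oplus2},$$
whose second Chern class has degree $2$. The self-intersection and projection formulas give
$$\pi_*i^*[Z_P]=\pi_*i^*i_*\pi^*[P^\vee]=\pi_*\big(c_2(\mathcal N)\cdot\pi^*[P^\vee]\big)=2[P^\vee].$$

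By Step 1, the left side is independent of $P$. This proves Proposition 2.2 and completes the proof of Theorem B. ∎

**Remark 3.2.** If $x$ and $y$ are fixed points of $\Psi$, Theorem B gives $9(x-y)=0$, so $x=y$ in $CH_0(X)$. The constant cycle property of the fixed locus, an intermediate step in [1], is thus a consequence here.

## 4. Action of the Voisin map on top degree forms

*Proof of Theorem A.* Since $[P_x^\vee]=q_*p^*x$, Proposition 2.1 and the moving lemma give
$$\Psi_*z-(-2)^{r+1}z=p_*\big(D^{r+1}\cdot q^*q_*p^*z\big)\qquad\text{for all }z\in CH_0(X).$$
A self-correspondence that acts as zero on $CH_0(X)$ pulls back every holomorphic form to zero [4]. Therefore
$$\Psi^*\omega-(-2)^{r+1}\omega=p_*q^*q_*\big(D^{r+1}\cup p^*\omega\big).$$
Now $\dim I=N+r$ and $\dim F_{r-1}(Y)=N+r-1$. The class $q_*(D^{r+1}\cup p^*\omega)$ thus lies in $H^{N+r,\,r}(F_{r-1}(Y))=0$, which proves the first assertion. Integrating $\Psi^*(\omega\wedge\bar\omega)$ over $X$ gives the degree. ∎

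## Appendix. Abel–Jacobi maps of Lagrangian families

This appendix is independent of the rest of the paper and has its own notation.

Let $(X,\sigma)$ be a projective hyper-Kähler manifold of dimension $2n$. Let $p:\mathcal L\to B$ be a flat projective morphism of connected quasi-projective manifolds. Let $q:\mathcal L\to X$ be a morphism whose restriction $j_b$ to the general fibre $L_b$ is birational onto a Lagrangian subvariety. Contraction with $q^*\sigma$ defines a map $\kappa_b:T_{B,b}\to H^{1,0}(L_b)$.

**Theorem** (Bai [1, Chapter 2]). *Suppose that, at a general point $b$, the map $\kappa_b$ is an isomorphism and the period map $b\mapsto H^{1,0}(L_b)$ is an immersion. Then the Abel–Jacobi map $\Phi:B\to J^{2n-1}(X)$ of the family is constant.*

Bai's proof constructs a symplectic form on the relative Albanese variety. We follow the same outline, but replace that construction by Hitchin's local embedding of $B$ in $H^1(L_b,\mathbb C)$ [10].

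*Proof.* Work over a ball in $B$ on which $p$ is smooth and both hypotheses hold, and identify all the $H^1(L_b,\mathbb C)$ with one space $H$. The closed form $q^*\sigma$ vanishes on the fibres, so over this ball it equals $d\eta$ for a $C^\infty$ form $\eta$. Put $a(b)=[\eta|_{L_b}]\in H$. Cartan's formula gives $da_b=\kappa_b$, so the image of $da_b$ is $H^{1,0}(L_b)$.

Suppose that $v\in H$ lies in every $H^{1,0}(L_b)$. The local flow $\varphi_t$ of the vector field $\kappa^{-1}(v)$ satisfies $a\circ\varphi_t=a+tv$. Differentiating in $b$ gives $H^{1,0}(L_{\varphi_t(b)})=H^{1,0}(L_b)$. Since the period map is an immersion, $v=0$.

Let $\theta$ be a relatively ample class and let $\alpha\in H^{n,n-1}(X)$. By hard Lefschetz, $j_b^*\alpha=\theta^{n-1}v$, where $v\in H$ is independent of $b$ and has type $(1,0)$ for every $b$. Hence $j_b^*\alpha=0$. By conjugation, $j_b^*H^{n-1,n}(X)=0$.

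By Griffiths [9], $\Phi$ is holomorphic, and $d\Phi_b(u)$ lies in $H^{n-1,n}(X)=H^{n+1,n}(X)^*$. Up to sign it is the functional $\gamma\mapsto\int_{L_b}\tilde u\lrcorner\,q^*\gamma$, where $\tilde u$ is a lift of $u$ along $L_b$. Since $\sigma\wedge:\Omega_X^{n-1}\to\Omega_X^{n+1}$ is an isomorphism, we may write $\gamma=\sigma\wedge\beta$ with $\beta\in H^{n-1,n}(X)$. As $j_b^*\sigma=0$, the integral equals
$$\int_{L_b}\kappa_b(u)\wedge j_b^*\beta=0.$$
So $\Phi$ is constant on the ball, and therefore on $B$. ∎
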